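# Percentile queries in Markov decision processes: a short proof by counting cut crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randour, Raskin and Sankur proved that multi-dimensional mean-payoff percentile queries can be decided in time polynomial in the model and exponential in the query. We give a short proof from first principles. It rests on one fact: a run leaves a set of states as often as it enters it. This fact restricts what any strategy can achieve. It also shows that an explicit strategy, which reads its actions from fixed lists, attains those limits. The same argument gives every algorithm in their table of results. As a by-product, the mean-payoff problem is NP-complete.

## 1. Statement and background

A Markov decision process (MDP) has finite sets $S$ of states and $A$ of actions, and an initial state $s_0$. Each action $a$ has a source state $\operatorname{src}(a)$, a rational successor distribution $\delta(a,\cdot)$ and a weight $w(a)\in\mathbb Z^d$. Every state has an action. A strategy chooses actions, possibly at random, from the history, and so produces a random run $s_0a_1s_1a_2\ldots$

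Memory is measured as in [1]: the initial memory state and the actions may be random, and memory updates are deterministic. Thus drawing one of $q$ memoryless strategies at the start uses $q$ memory states.

A *percentile query* asks for one strategy with
$$\mathbb P[E_i]\ge\alpha_i\quad(i=1,\dots,q),\qquad E_i=\{f_{l_i}\ge v_i\}.$$
The thresholds $v_i,\alpha_i$ are rational, and $f_l$ is a payoff of the sequence $w_l(a_1),w_l(a_2),\ldots$ The mean payoffs $\underline{\mathrm{MP}}$ and $\overline{\mathrm{MP}}$ are the lower and upper limits of its running averages. We write $L$ for the input length and put $r_i=w_{l_i}-v_i\in\mathbb Q^A$. Discarding unused dimensions, we assume $d\le q$.

The main theorem solves a problem left open by Filar, Krass and Ross [5].

**Theorem 1** ([1]). *For the payoff $\underline{\mathrm{MP}}$:*

1. *Percentile queries are decidable in time $2^{O(q)}\operatorname{poly}(L)$.*
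2. *Given a satisfiable query and $0<\varepsilon\le1$, a strategy that meets the thresholds $v_i-\varepsilon$ with probabilities at least $\alpha_i$ can be computed in time $2^{O(q)}\operatorname{poly}(L,\log\frac1\varepsilon)$. It has at most $q$ memory states.*
3. *Some satisfiable queries require infinite memory.*

In [1], the memory bound in part 2 is $O(2^q)$.

Table 1 of [1] also treats $\inf$, $\sup$, $\liminf$, $\limsup$, reachability of target sets $T_i$, and two further problems.

- *Shortest path.* Weights are nonnegative. The event $E_i$ says that $T_i$ is reached with accumulated $l_i$-th weight at most $v_i\in\mathbb N$. Put $V=\max v_i$.
- *Discounted gap problem.* The $i$-th payoff is $\sum_{j\ge1}\lambda_i^jw_{l_i}(a_j)$, with rational $\lambda_i\in(0,1)$. Given rational $0<\varepsilon\le 1$, answer Yes if the query with thresholds $v_i+2\varepsilon$ is satisfiable, and No if the query with thresholds $v_i-2\varepsilon$ is not. Put $\lambda=\max\lambda_i$ and $X=2W/(\varepsilon(1-\lambda))$, where $W\ge1$ bounds the absolute weights.

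**Theorem 2** (the rest of Table 1 of [1]). *The following bounds hold. Each running time omits a factor $\operatorname{poly}(L)$.*

| Payoff | Time | Special case | Hardness |
|---|---|---|---|
| $\overline{\mathrm{MP}}$, $\limsup$ | polynomial | | |
| $\underline{\mathrm{MP}}$, $\liminf$, $\inf$, $\sup$ | $2^{O(q)}$ | polynomial if $d=1$ | PSPACE-hard for $\sup$ |
| reachability | $2^{O(q)}$ | polynomial for nested targets | PSPACE-hard |
| shortest path | $2^{O(q)}(V+2)^{O(d)}$ | $(V+2)^{O(d)}$ for a common target | see below |
| discounted gap | $X^{O(q)}$ | | NP-hard for $q=1$; PSPACE-hard for $d=2$ |

The table in [1] also quotes the PSPACE-hardness of shortest path, a result of Haase and Kiefer [12] that we do not reprove. Nor do we revisit the results of [1] outside Theorems 1 and 2, such as undecidability for shortest paths with signed weights.

### Previous proofs

I know of two proofs of the mean-payoff result.

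The proof in [1] combines end-component theory with two substantial earlier results. One is the multi-objective reachability theorem of Etessami, Kwiatkowska, Vardi and Yannakakis [4]. The other is the multiple mean-payoff theory of Brázdil, Brožek, Chatterjee, Forejt and Kučera [3]. The latter supplies a zero–one law, an algorithm and strategies for strongly connected MDPs, and the passage from limit behaviour to reachability.

Independently, Chatterjee, Křetínská and Křetínský [2] gave a single linear program, which also handles expectation constraints. They split the frequency variables according to the constraints satisfied and analyse them by conditional-probability methods.

Both routes obtain exact strategies by concatenating better and better memoryless approximations, with phase lengths chosen from their speeds of convergence.

### What is new

The contribution is the proof. It replaces three pieces of machinery.

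- **Attaining a frequency vector.** A fixed list of actions at each state does this, and one inequality across a cut proves it (Lemma 3). There are no approximating strategies, phase lengths or mixing estimates. This construction and its analysis are the main new idea.
- **Restricting arbitrary strategies.** We take one limit point of the action frequencies of a single run. No zero–one law, theory of expected mean payoff or conditioning on the satisfied constraints is needed.
- **Combining components.** One counting identity and a greedy flow decomposition (Lemma 4) replace the reduction to [4]. They also give the memory bound $q$ and serve all the other payoffs.

Several ingredients are classical. Flow balance along runs, perturbation to an irreducible chain and choosing actions by counters come from the theory of constrained MDPs [6, 7]. Mannor and Tsitsiklis [8] proved that *some* strategy attains the frequencies in Lemma 3. Splitting a flow into deterministic choices is also known [9]; see [10] for general mixing theorems. Our linear program is essentially that of [1] with each end component contracted.

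The proof of Theorem 1 uses only these textbook tools:

- the Borel–Cantelli lemma, and Azuma's inequality $\mathbb P[|M_n|\ge t]\le2e^{-t^2/(2n)}$ for a martingale with $M_0=0$ and increments in $[-1,1]$;
- closedness of finitely generated cones;
- absorption and the ergodic theorem for finite Markov chains;
- polynomial-time linear programming.

## 2. Cut crossings

For $x\in\mathbb R^A$ and $U\subseteq S$, define the flow out of and into $U$ by
$$\operatorname{out}_U(x)=\sum_{\operatorname{src}(a)\in U}x_a\,\delta(a,S\setminus U),\qquad \operatorname{in}_U(x)=\operatorname{out}_{S\setminus U}(x).$$
Their difference is
$$\partial_Ux=\operatorname{out}_U(x)-\operatorname{in}_U(x)=\sum_a x_a\bigl(\mathbf 1_U(\operatorname{src}(a))-\delta(a,U)\bigr).$$
A *circulation* is a vector $x\ge0$ with $\partial_Ux=0$ for all $U$. Since $\partial_U$ is additive in $U$, this amounts to $|S|$ linear equations. Write $|x|=\sum_ax_a$. Let $N^n\in\mathbb N^A$ count the uses of each action in the first $n$ steps.

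**Lemma 1.** *For every strategy and every $U$, we have $|\partial_U\mathbb EN^n|\le1$, and almost surely $\partial_UN^n=o(n^{2/3})$.*

*Proof.* We have
$$\partial_UN^n=\mathbf 1_U(s_0)-\mathbf 1_U(s_n)+\sum_{t=1}^n\bigl(\mathbf 1_U(s_t)-\delta(a_t,U)\bigr).$$
The sum is a martingale with increments in $[-1,1]$. Its mean is $0$. By Azuma and Borel–Cantelli, almost surely its absolute value is eventually below $n^{0.6}$. ∎

Call an action *recurrent* if some circulation is positive on it, and *transient* otherwise. Solve one linear program per action, add the solutions and clear denominators. This gives, in polynomial time, an integer circulation $z$ that is positive exactly on the recurrent actions.

Draw an edge $s\to t$ when a recurrent action at $s$ can lead to $t$. Call the weakly connected components of this graph simply *components*. Since $\partial_Uz=0$, a set with no outgoing edge has no incoming edge. Applying this to the set of states reachable from a given state shows that **every component is strongly connected**. (The components are the usual maximal end components, together with the remaining single states.)

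A *circulation in $C$* is a nonzero circulation supported on actions with source in $C$. If the component $C$ has a recurrent action, the restriction $z^C$ of $z$ to $C$ is one.

**Lemma 2.** *Under every strategy, each transient action has a finite expected number of uses. Almost every run ends in one component $C$, and every limit point of its frequencies $N^n/n$ is a circulation in $C$.*

*Proof.* Suppose $\mathbb EN^n_a\to\infty$. The vectors $x=\mathbb EN^n/\mathbb EN^n_a$ have $x_a=1$, and all $\partial_Ux$ tend to $0$ by Lemma 1. The cone $\{((\partial_Ux)_U,x_a):x\ge0\}$ is finitely generated, hence closed. So it contains $(0,1)$, which means that $a$ is recurrent.

Almost every run therefore eventually uses only recurrent actions, and these never change the component. The last claim follows from $\partial_UN^n/n\to0$. ∎

## 3. The list strategy

Let $x$ be an integer circulation in a component $C$. Give each state of $C$ an infinite list of its own actions, divided into blocks $k=1,2,\ldots$

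> **Block $k$ contains $k^2x_a+kz_a$ copies of each action $a$ at that state, in any order. On each visit to a state, play the next entry of its list.**

The blocks are nonempty and contain only recurrent actions, so a run that starts in $C$ stays there.

The term $k^2x$ sets the frequencies. The term $kz$ keeps the different lists in step. It will account for about $n^{2/3}$ of the first $n$ moves, which is negligible next to $n$ but larger than the error in Lemma 1.

**Lemma 3.** *From every state of $C$, the list strategy gives $N^n/n\to x/|x|$ almost surely.*

*Proof.* Fix a run on which the almost-sure estimate of Lemma 1 holds for all $U$. The first $k$ blocks of all the lists together form the circulation
$$g(k)=\sum_{j=1}^k(j^2x+jz^C)=\tfrac13k^3x+O(k^2).$$
Let $k_s$ be the number of blocks completed at $s$ by time $n$. For every action $a$ at $s$,
$$g(k_s)_a\le N^n_a\le g(k_s+1)_a.$$

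Let $k<k'$ be consecutive values among the $k_s$, and put $U=\{s\in C:k_s\ge k'\}$. Then
$$\operatorname{out}_U(N^n)\ge\operatorname{out}_U(g(k')),\qquad \operatorname{in}_U(N^n)\le\operatorname{in}_U(g(k+1))=\operatorname{out}_U(g(k+1)).$$
Subtracting gives
$$\partial_UN^n\ \ge\ \operatorname{out}_U\bigl(g(k')-g(k+1)\bigr)\ \ge\ \tfrac12(k'-k-1)^2\operatorname{out}_U(z^C).$$
Strong connectivity gives $\operatorname{out}_U(z^C)>0$, and there are finitely many sets $U$. So Lemma 1 yields $k'-k=o(n^{1/3})$.

Hence every $k_s$ equals $m+o(n^{1/3})$, where $m=\min_sk_s$. Also $m=O(n^{1/3})$, because $|g(m)|\le n$. Therefore $N^n=\frac13m^3x+o(n)$. Summing coordinates gives $n=\frac13m^3|x|+o(n)$, and the lemma follows. ∎

## 4. Combining components

Let $E_1,\dots,E_q$ be events unaffected by adding or removing a finite prefix. A *menu* assigns to each component $C$ a family $\mathcal G(C)$ of subsets of $\{1,\dots,q\}$ such that:

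- **(a)** For each $I\in\mathcal G(C)$, some strategy $\sigma_{C,I}$, started anywhere in $C$, stays in $C$ and almost surely satisfies every $E_i$ with $i\in I$.
- **(b)** For every strategy and initial state, almost every run ending in $C$ has $\{i:E_i\text{ holds}\}$ contained in a member of $\mathcal G(C)$.

Components without recurrent actions always get the empty family.

The *options* at $C$ are the transient actions with source in $C$ and the pairs $(C,I)$ with $I\in\mathcal G(C)$. Every component has an option: without a transient action it cannot be left, and (b) applies. Take one variable $y_o\ge0$ per option, and consider
$$\sum_{o\text{ at }C}y_o=\mathbf 1_C(s_0)+\sum_{a\text{ transient}}y_a\,\delta(a,C)\qquad\text{for every }C,\tag{F}$$
$$\sum_{(C,I):\,i\in I}y_{C,I}\ge\alpha_i\qquad\text{for every }i.\tag{Q}$$
Summing (F) over $C$ shows that the pair variables add up to $1$.

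A *plan* picks one option in each component, and is played as follows.

- If it picks an action $a$, play $a$ at $\operatorname{src}(a)$ and a uniformly random recurrent action elsewhere in the component.
- If it picks $(C,I)$, follow $\sigma_{C,I}$ forever on entering $C$.

In the first case $a$ is almost surely played, by strong connectivity. So by Lemma 2, a plan almost surely ends in a component where it picks a pair.

**Lemma 4.** *The query is satisfiable if and only if (F) and (Q) have a nonnegative solution. In that case it is satisfied by drawing one of at most $q$ plans at the start. The plans and their probabilities can be computed in time polynomial in $L$ and the size of the menu.*

*Proof. From a strategy to a solution.* Label each run by its final component $C$ and by the first $I\in\mathcal G(C)$, in a fixed order, that contains its satisfied indices. Let $y_{C,I}$ be the probability of that label. Let $y_a$ be the expected number of uses of the transient action $a$, which is finite by Lemma 2. On almost every run,
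$$\#\{\text{transient moves from }C\}+\mathbf 1[\text{ends in }C]=\mathbf 1_C(s_0)+\#\{\text{transient moves landing in }C\}.$$
Taking expectations gives (F). If the strategy satisfies the query, (Q) holds too.

*From a solution to a strategy.* For a plan $\pi$, label each run by the pair picked in its final component. The same count gives a solution $y^\pi$ of (F), supported on the options of $\pi$. By (a), the plan satisfies $E_i$ with probability at least the left side of (Q) at $y^\pi$. So it suffices to show that every nonnegative solution $y$ of (F) agrees, on the pair variables, with a convex combination of vectors $y^\pi$.

Call a component *active* if it has an option with $y_o>0$, and let $\pi$ pick such an option in every active component. By (F), the initial component is active, and actions with $y_a>0$ lead only to active components. Hence the support of $y^\pi$ lies in that of $y$.

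Take the largest $\mu$ with $y-\mu y^\pi\ge0$. Then $\mu>0$, and $\mu\le1$ because the pair variables of both vectors add up to $1$. If $\mu=1$, the two vectors agree on the pairs. Otherwise $(y-\mu y^\pi)/(1-\mu)$ is a nonnegative solution of (F) with smaller support, and we finish by induction.

*Cost and number of plans.* There is at most one round per option. Each $y^\pi$ is computed from an absorbing Markov chain on the components. Each round zeroes a coordinate on which all later $y^\pi$ vanish. The coefficients thus solve a triangular system with entries from $y$ and the $y^\pi$, so they have polynomial length.

For the plans $\pi_j$ found, minimise $\sum_j\mu_j$ over $\mu_j\ge0$, subject to the $q$ inequalities (Q) for $\sum_j\mu_jy^{\pi_j}$. An optimal vertex has at most $q$ nonzero coordinates and sum at most $1$. Give the remaining probability to one of the plans used, or to any plan if none is used. ∎

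## 5. Proof of Theorem 1

**Part 1.** Put $I$ in $\mathcal G(C)$ when the following linear program is feasible:
$$x\text{ is a circulation in }C,\qquad |x|=1,\qquad r_i\cdot x\ge0\quad(i\in I).\tag{$*$}$$
Property (a) is Lemma 3, applied to an integer multiple of a rational solution. For (b), take any limit point $x$ of $N^n/n$. By Lemma 2 it is a circulation in the final component. Whenever $E_i$ holds,
$$r_i\cdot x\ge\liminf_n\, r_i\cdot N^n/n\ge0.$$
So $\mathcal G$ is a menu. It is computed by at most $2^q|S|$ linear programs, and Lemma 4 decides the query.

**Part 2.** For a pair $(C,I)$ with solution $x$ of $(*)$, put
$$u=(1-\eta)x+\eta z^C/|z^C|,$$
where $\eta\le1$ is the largest power of two with $\eta\max_{i,a}|r_i(a)|\le\varepsilon$. Then $r_i\cdot u\ge-\varepsilon$ for $i\in I$.

At each state of $C$, play its actions with probabilities proportional to $u_a$. The resulting chain on $C$ is irreducible. Since $u$ is a circulation, its stationary distribution is $s\mapsto\sum_{\operatorname{src}(a)=s}u_a$. By the ergodic theorem, $N^n/n\to u$ almost surely.

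Use this strategy in place of $\sigma_{C,I}$ in the plans of Lemma 4. The probabilities of the pairs do not change, and each of the at most $q$ plans becomes memoryless.

**Part 3.** We use the standard example [1, 3]. Take two states with loops of weights $(1,0)$ and $(0,1)$, joined in both directions by actions of weight $(0,0)$. Require each mean payoff to be at least $\frac12$ with probability $1$. Lemma 3 achieves this, with $x$ equal to $1$ on each loop and $0$ elsewhere.

A finite-memory strategy induces a finite Markov chain. In each bottom class, every action used has a positive limiting frequency. If the joining actions are used, the two payoffs add up to less than $1$. If they are not, one payoff is $0$. Either way the query fails. ∎

## 6. Proof of Theorem 2

### Three more menus

In each case we define $\mathcal G(C)$ for components with a recurrent action and apply Lemma 4.

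**Limsup.** The only member is the set of $i$ for which some recurrent action of $C$ has $r_i(a)\ge0$. Playing recurrent actions uniformly at random gives (a). Lemma 2 gives (b).

**Upper mean payoff.** The only member is the set $I$ of those $i$ for which some circulation $x^i$ in $C$ has $r_i\cdot x^i\ge0$. For (b), take a limit point of $N^n/n$ along a subsequence attaining the $i$-th upper limit.

For (a), cycle through $I$ in stages; if $I$ is empty, just stay in $C$. In stage $k$, with current index $i$, run the list strategy for an integer witness $x^i$. Continue for at least one step and until the average of $r_i$ over the whole history is at least $-1/k$. By Lemma 3, every stage ends almost surely. So every $r_i$ with $i\in I$ has upper mean payoff at least $0$.

**Liminf.** Put $I$ in $\mathcal G(C)$ when some circulation $x$ in $C$ uses only actions with $r_i(a)\ge0$ for all $i\in I$. A limit point of $N^n/n$ is supported on actions used infinitely often, which gives (b).

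For (a), play an action in the support of $x$ wherever there is one, and a uniformly random recurrent action elsewhere. The states of the first kind are almost surely reached. They are never left, because $x$ is a circulation.

**One dimension.** Let $d=1$, with payoff $\underline{\mathrm{MP}}$ or $\liminf$. A witness for the largest individually feasible threshold serves all smaller thresholds. So $\mathcal G(C)$ has a largest member, found by $q$ linear programs. Keeping only that member gives polynomial time.

### The remaining payoffs are limsup queries

Suppose a deterministic automaton with $K$ states reads the run, and each $E_i$ holds exactly when a set $F_i$ of its states is visited infinitely often. The MDP and its product with the automaton have the same strategies. On the product, the query is a limsup query with weights $\mathbf 1_{F_i}$, so it is solved in time $\operatorname{poly}(K,L)$. We use essentially the automata of [1].

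**Reachability, sup, inf.** Store the set of $i$ for which the run has seen, respectively, a state of $T_i$, an action with $r_i\ge0$, or an action with $r_i<0$. Then $K\le2^q$. For nested targets or $d=1$, the possible sets form a chain, so $K\le q+1$.

**Shortest path.** Store the $d$ running sums, capped at $V+1$, and the set of constraints already met. Then $K\le2^q(V+2)^d$. For a common target, instead freeze the sums at the first visit, so that $K\le2(V+2)^d$.

**Discounted gap.** Let $h=\lceil(\ln X)/(1-\lambda)\rceil$. The terms after step $h$ contribute at most $W\lambda^h/(1-\lambda)\le\varepsilon/2$ in absolute value. Round each of the first $h$ terms to the nearest multiple of $\varepsilon/h$. Their sum $D_i$ is within $\varepsilon$ of the true payoff.

Store the step number up to $h$ and the $q$ rounded partial sums. Each sum takes $O(h^2W/\varepsilon)$ values, so $K=X^{O(q)}$. Solve the query for the events $D_i\ge v_i$. The answer is Yes if the thresholds $v_i+\varepsilon$ are achievable, and No if the thresholds $v_i-\varepsilon$ are not. This solves the gap problem.

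### Hardness

These are the reductions of [1], included for completeness. Take a chain of $n$ stages followed by a zero-weight loop. Each stage lasts two steps and passes through one of two states, chosen either by the controller or by a fair coin. There are finitely many runs. So probability-one constraints can be met exactly when the controller can meet them against adversarial coins.

- Given a quantified Boolean formula in conjunctive normal form, let stage $j$ set variable $j$, with coins for the universal variables. For each clause, require an almost-sure visit to a state that satisfies it. This gives PSPACE-hardness for reachability, and for $\sup$ with one $0/1$ dimension per clause.
- In a subset-sum game, two players alternately pick one number from each of $n$ given pairs of natural numbers. The first player wins if the total $\Sigma$ equals a given $t$. Deciding the winner is PSPACE-complete [13]. Use discount $\frac12$, and give step $2j$ the weight $4^j$ times the chosen number, so that the payoff is $\Sigma$. With negated weights in a second dimension, require $\Sigma\ge t-\frac12$ and $-\Sigma\ge-t-\frac12$ almost surely.
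- Deciding whether at least $k$ subsets of $n$ given natural numbers have sum at most $t$ is NP-hard under Turing reductions [14]. Let coins choose between $0$ and each number, scale the weights as above, and ask whether $\mathbb P[-\Sigma\ge-t-\frac12]\ge k/2^n$.

In the last two reductions take $\varepsilon=\frac16$. The payoffs are integers, so shifting the thresholds by $\pm2\varepsilon$ changes nothing. ∎

## 7. A by-product

Křetínský and Meggendorfer [11] record that the complexity of the problem in Theorem 1 was open, with not even NP-hardness known. The hardness result in [2] needs an additional joint-probability constraint. I know of no later resolution.

**Proposition 3.** *Satisfiability of $\underline{\mathrm{MP}}$ percentile queries is NP-complete. It is NP-hard already with one state.*

*Proof.* If (F) and (Q) are feasible, they have a vertex solution with at most $|S|+q$ nonzero variables. Guess those options, check $(*)$ for each guessed pair, and solve the restricted program. This proves membership in NP.

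For hardness we use Set Splitting, which is NP-complete [14]: given subsets $F$ of $\{1,\dots,n\}$, find a two-colouring under which each $F$ contains both colours. Take one state with loops $b_j,c_j$ for $1\le j\le n$. For a set $B$ of loops, let $[B]$ be the event that the weight $\mathbf 1_B$ has lower mean payoff at least $1/n$. Require:

- $[\{b_j\}]$ and $[\{c_j\}]$, each with probability at least $\frac12$, for every $j$;
- $[\{b_j,c_j\}]$ almost surely, for every $j$;
- $[\{b_j:j\in F\}]$ and $[\{c_j:j\in F\}]$ almost surely, for every $F$.

Given a splitting colouring, toss a fair coin between it and its opposite, then cycle through the corresponding $n$ loops. This satisfies the query.

Conversely, suppose the query is satisfied. By the second requirement, almost surely every limit point $x$ of $N^t/t$ has $x_{b_j}+x_{c_j}=1/n$ for all $j$. So $[\{b_j\}]$ and $[\{c_j\}]$ are almost surely disjoint, and by the first requirement exactly one of them holds. Thus almost surely $\{x_{b_j},x_{c_j}\}=\{0,1/n\}$ for all $j$. Such an $x$ defines a colouring, which splits every $F$ by the third requirement. ∎
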